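\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,enumitem}

\newcommand{\T}{\top}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\hd}{\mathrm{h}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newcommand{\rx}{\mathbf{x}}
\newcommand{\ry}{\mathbf{y}}
\newcommand{\rz}{\mathbf{z}}
\newcommand{\ru}{\mathbf{u}}
\newcommand{\ra}{\mathbf{a}}
\newcommand{\rw}{\mathbf{w}}
\newcommand{\rc}{\mathbf{c}}
\newcommand{\rh}{\mathbf{h}}
\newcommand{\rv}{\mathbf{v}}
\newcommand{\rn}{\mathbf{n}}
\newcommand{\rs}{\mathbf{s}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\re}{\mathbf{e}}
\newcommand{\rp}{\mathbf{p}}
\newcommand{\ro}{\mathbf{o}}
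\newcommand{\seed}{\boldsymbol{\zeta}}
\newcommand{\rxi}{\boldsymbol{\xi}}
\newcommand{\rtau}{\boldsymbol{\tau}}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{\LARGE \bf Minimum Sum Rate for Multi-Sensor Linear Systems with Side Information: LQG Plants and Gaussian-Markov Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the minimum sum rate at which $k$ separate encoders with identical noisy sensors can control a linear quadratic Gaussian (LQG) plant or track a Gaussian-Markov source. The decoder may have side information. Codes are causal and may act on many independent copies of the plant. For every vector time-varying system, we show that linear encoders with a common filter are optimal among all codes, that feedback to the encoders does not help, and that the minimum sum rate is the value of a convex program. For scalar time-invariant systems we solve the problem explicitly. With two or more sensors, no stable encoder of finite order is optimal, and the sum rate is strictly below the value previously reported for the causal CEO problem. For sensors with unequal, proportional noise covariances, linear encoders are optimal to within a constant that depends only on $k$ and the measurement dimensions.
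\end{abstract}

\section{INTRODUCTION}

In this paper, we ask how many bits a network of sensors must send to control or track a linear system. Each of $k$ encoders sees its own noisy measurement of the state and sends one codeword per time step. A controller/decoder combines the codewords with its side information and must act at once. The encoders cannot pool their measurements, so each of them spends part of its rate on its own noise. We want the resulting tradeoff between sum rate and cost, and the encoders that attain it.

The problem with a \emph{single} encoder is well understood through the sequential rate-distortion function of Gorbunov and Pinsker \cite{GP}, which Tatikonda et al.\ \cite{TSM} brought into control. Tanaka et al.\ \cite{TEM} show that linear policies minimize the directed information and compute the minimum by semidefinite programming. Kostina and Hassibi \cite{KH19} give analytical bounds, and dithered quantizers come within a constant of the minimum \cite{TJOSS}. Sabag et al.\ \cite{STKH} add side information. Li and Kim \cite{LK} treat partial observation and side information together, solve the scalar case, and pose the networked case as an open direction. In these works the optimal test channel adds Gaussian noise to a linear function of the state or of its Kalman estimate.

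Much less is known for \emph{multiple} encoders. Jung et al.\ \cite{JPCT} optimize a class of linear schemes with feedback, which leads to a nonconvex problem. Li et al.\ \cite{LTK} prove directed information lower bounds, which for the sum rate allow the encoders to pool their measurements. With one time step and a scalar state, the problem is the Gaussian CEO problem, solved by Oohama \cite{Oohama} and Prabhakaran et al.\ \cite{PTR}; interaction between the sensors is studied in \cite{PRT}. For a vector state and general sensors, the outer bounds of \cite{EU,WC} are tight only in some regimes, and lattice codes can beat Gaussian test channels \cite{KP}. The closest work is that of Kostina and Hassibi \cite{KH21}. They introduce the operational model that we use and extend the Berger--Tung bounds to it. They also report the minimum sum rate for a scalar Gaussian-Markov source, with encoders that compress their local Kalman estimates. We show that the rate loss they report for identical sensors is a strict upper bound when the source has memory.

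The main difficulty is the converse. The sensors are conditionally independent given the whole state trajectory, but not given the current state. Even a scalar plant therefore gives a vector CEO problem with causality constraints. We use the standard CEO decomposition of the rate into information about the signal and information about the sensor noises \cite{Oohama,WA}, and we link the two parts by error covariances as in \cite{WCW}. The new step is to extract from an arbitrary code one causal matrix, the \emph{virtual sensor}, that bounds the cost and both parts of the rate at once. This matrix is a contraction, and a Cholesky factorization turns it into $k$ separate causal encoders that meet all three bounds.

Our contributions are as follows.
\begin{itemize}
\item For identical sensors, we prove that linear policies attain the operational minimum sum rate, with or without feedback, for all vector time-varying systems with side information (Theorem \ref{thm:main}). The minimum is the value of a convex program (Theorem \ref{thm:convex}).
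\item For sensors with proportional noise covariances, we prove that linear policies are optimal to within a constant (Theorem \ref{thm:gap}). This covers arbitrary time-invariant scalar sensors on a scalar plant, where the gap is at most $k/2+\log_2k$ bits.
\item For scalar time-invariant systems, stable or unstable, we find the sum rate and the optimal filter explicitly (Theorem \ref{thm:TI}). The Kalman structure of the single-encoder case fails for every $k\ge2$ (Corollary \ref{cor:order}), and the rate loss of \cite{KH21} is corrected (Corollary \ref{cor:KH}).
\end{itemize}

\textbf{Notations.} Random variables are boldface. Subscripts are times and superscripts are sensor indices. We write $\rx_{[t]}$ for the history up to time $t$. An omitted index means that the vectors are stacked over that index. Logarithms are natural, and a codeword of $j$ bits has length $j\log2$. Entropy is $H$ and differential entropy is $\hd$. A \emph{standard} vector is $\mathcal N(0,I)$. A matrix acting on a trajectory is \emph{causal} if its rows are grouped by time and group $t$ involves only times up to $t$. A group may have any number of rows.

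\section{Problem Model}

\subsection{Linear Quadratic Gaussian Plant}

For $t=1,\dots,T$ and $i=1,\dots,k$, let
\begin{align*}
\rx_{t+1}=A_t\rx_t+B_t\ru_t+\rw_t,\qquad
\rz^i_t=C_t\rx_t+\rn^i_t,\qquad
\ry_t=F_t\rx_t+\rv_t,
\end{align*}
with $\rx_t\in\mathbb R^n$, $\rz^i_t\in\mathbb R^{l_1}$ and $\ry_t\in\mathbb R^{l_2}$. We allow $l_2=0$. The vectors $\rx_1$, $\rw_t$, $\rv_t$, $\rn^i_t$ are independent, centered and Gaussian, with covariances $P_{1|0}\succ0$, $W_t\succeq0$, $V_t\succ0$ and $I/g_i$, where $g_i>0$ and $\sum_ig_i=1$. The fused measurement is
\[
\bar\rz_t=\sum_ig_i\rz^i_t=C_t\rx_t+\bar\rn_t,
\]
and its noise $\bar\rn$ is standard. Sensors with a common observation matrix and noise covariances $N_t/g_i$, $N_t\succ0$, take this form after multiplication by $N_t^{-1/2}$. The sensors are \emph{identical} if $g_i=1/k$ for all $i$.

Following \cite{KH21}, a code of block length $m$ serves $m$ independent copies of the system. The model of \cite{LK,LTK} has $m=1$. At time $t$:
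\begin{enumerate}[label=(\alph*)]
\item \textbf{Encoder $i$} maps its measurements $\rz^i_{[t]}$ of all copies to a codeword $\ra^i_t$ of a prefix code.
\item \textbf{The decoder/controller} maps $(\ra_{[t]},\ry_{[t]})$ to the inputs $\ru_t$ of all copies.
\end{enumerate}
All maps may depend on a random seed $\seed$ that is independent of the system. Codewords are ordered first by $t$ and then by $i$. In a \emph{feedback code}, encoder $i$ and its prefix code may also depend on $\ry_{[t]}$ and on all earlier codewords.

The sum rate $\sR$ is the expected total length of the codewords divided by $mT$. The cost is
\[
J=\frac1T\sum_{t=1}^T\E\left[\|\rx_{t+1}\|^2_{Q_t}+\|\ru_t\|^2_{R_t}\right],\qquad Q_t,R_t\succ0,
\]
averaged over the copies. Let $\sR_T(d)$ be the infimum of the numbers $r$ such that, for every $\epsilon>0$, some code has $\sR\le r+\epsilon$ and $J\le d+\epsilon$. Define $\sR^{\rm fb}_T(d)\le\sR_T(d)$ in the same way with feedback codes. Throughout, $d$ exceeds the optimal cost of a controller that sees $\rz$ and $\ry$.

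We use the Riccati recursion $S_T=Q_T$, $S_t=Q_t+\Phi_{t+1}$, where
\begin{gather*}
K_t=-(B_t^\T S_tB_t+R_t)^{-1}B_t^\T S_tA_t,\qquad
\Theta_t=K_t^\T(B_t^\T S_tB_t+R_t)K_t,\qquad
\Phi_t=A_t^\T S_tA_t-\Theta_t,
\end{gather*}
and we set $\eta=\Tr(\Phi_1P_{1|0})+\sum_t\Tr(S_tW_t)$.

\subsection{Gaussian-Markov Source}

Here $\ru_t=0$ and the decoder outputs an estimate $\hat\rx_t$. The cost is $J=\frac1T\sum_t\E\|\rx_t-\hat\rx_t\|^2_{\Xi_t}$ with $\Xi_t\succ0$. All other definitions are unchanged.

\section{Virtual Sensor}\label{sec:virtual}

In this section, we remove the control and describe linear policies by a single causal matrix.

Each of $\rx_t,\rz_t,\ry_t$ is its uncontrolled version plus a linear function of $\ru_{[t-1]}$, which the decoder knows. By induction on $t$, the decoder's data with the controlled $\ry$ and with the uncontrolled $\ry$ determine each other. Hence every code, with or without feedback, is a feedback code for the uncontrolled signals. From now on, $\rx,\rz,\ry$ denote the uncontrolled signals unless we mention the closed loop. The usual completion of squares gives, in closed loop, $TJ=\eta+\sum_t\E\|\ru_t-K_t\rx_t\|^2_{B_t^\T S_tB_t+R_t}$. Therefore
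\begin{equation}\label{eq:cost}
TJ\ge\eta+\sum_t\E\|\rx_t-\hat\rx_t\|^2_{\Theta_t},
\end{equation}
where $\hat\rx_t$ is the conditional mean of $\rx_t$ given the decoder's data at time $t$. Equality holds for the certainty equivalence controller, which applies $K_t$ to the conditional mean of the closed-loop state.

\begin{defn}[Linear policy]
A linear policy consists of test channels $\rc^i=L^i\rz^i+\rh^i$, with causal matrices $L^i$ and independent standard noises $\rh^i$, and the certainty equivalence controller based on $(\rc_{[t]},\ry_{[t]})$. Its rate is
\[
\cR=\frac1T\sum_tI(\rz_{[t]};\rc_t|\rc_{[t-1]},\ry_{[t]}).
\]
It has the \emph{common filter} $L$ if $L^i=\sqrt{g_i}\,L$ for all $i$. We then write $\cR(L)$ and $J(L)$ for its rate and cost.
\end{defn}

The controller can subtract the effect of its inputs from $\rc$. The rate and the error covariances of a linear policy are thus the same in open and closed loop.

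\begin{defn}[Virtual sensor]
Let $\rs_t=C_t\rx_t$. The virtual sensor of a causal matrix $\Gamma$ is $\rr=\Gamma\rs+\re$, with $\re$ standard and independent of $(\rx,\ry)$. Set
\begin{align}
\mathcal J(\Gamma)&=\frac1T\Big[\eta+\sum_t\Tr\big(\Theta_t\Cov(\rx_t|\rr_{[t]},\ry_{[t]})\big)\Big],\nonumber\\
\cI(\Gamma)&=I(\rs;\rr|\ry)+\sum_tI(\ry_t;\rr_{[t-1]}|\ry_{[t-1]}),\label{eq:I}\\
\cF(\Gamma)&=\cI(\Gamma)-\frac k2\log\det(I-\Gamma^\T\Gamma)\qquad\text{if }\Gamma^\T\Gamma\prec I.\nonumber
\end{align}
\end{defn}

Summing $\hd(\rr_t|\rr_{[t-1]},\ry_{[t]})=\hd(\rr_t|\rr_{[t-1]},\ry)+\sum_{t'>t}I(\rr_t;\ry_{t'}|\rr_{[t-1]},\ry_{[t'-1]})$ over $t$ gives
\begin{equation}\label{eq:chain}
\sum_t\hd(\rr_t|\rr_{[t-1]},\ry_{[t]})=\hd(\rr|\ry)+\sum_tI(\ry_t;\rr_{[t-1]}|\ry_{[t-1]}).
\end{equation}
This identity holds for any process with finite entropies, including a discrete one with $H$ in place of $\hd$. For a virtual sensor, both sides equal $\cI(\Gamma)+\hd(\re)$.

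We call two observation processes \emph{equivalent} if each is a causal linear function of the other.

\begin{prop}\label{prop:virtual}
(a) The outputs of a linear policy are equivalent to a virtual sensor with
\begin{equation}\label{eq:a}
\Gamma^\T\Gamma=I-\sum_ig_i\Delta_i,\qquad T\cR=\cI(\Gamma)-\frac12\sum_i\log\det\Delta_i,
\end{equation}
where $\Delta_i=(I+L^{i\T}L^i/g_i)^{-1}$. For a common filter, $T\cR(L)=\cF(\Gamma)$.

(b) The common filter $L$ has the same cost as the single test channel $\bar\rc=L\bar\rz+\rh$, with $\rh$ standard, and
\begin{equation}\label{eq:b}
T\cR(L)=\sum_tI(\bar\rz_{[t]};\bar\rc_t|\bar\rc_{[t-1]},\ry_{[t]})+\frac{k-1}2\log\det(I+L^\T L).
\end{equation}

(c) For every causal $\Gamma$ with $\Gamma^\T\Gamma\prec I$, there is a causal $L$ of the same shape such that $\bar\rc$ is equivalent to the virtual sensor of $\Gamma$ and $I+L^\T L=(I-\Gamma^\T\Gamma)^{-1}$. It has $J(L)=\mathcal J(\Gamma)$ and $T\cR(L)=\cF(\Gamma)$.
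\end{prop}

\begin{proof}
We have $T\cR=\sum_t\hd(\rc_t|\rc_{[t-1]},\ry_{[t]})-\sum_i\hd(\rh^i)$.

(a) Write $\rc^i=L^i\rs+(L^i\rn^i+\rh^i)$. Let $U_i$ be the lower triangular Cholesky factor of the noise covariance $I+L^iL^{i\T}/g_i$. The processes $U_i^{-1}\rc^i$ together form a virtual sensor, and $\Gamma^\T\Gamma=\sum_iL^{i\T}(U_iU_i^\T)^{-1}L^i=\sum_ig_i(I-\Delta_i)$. The change of variables adds $\sum_i\log\det U_i=-\frac12\sum_i\log\det\Delta_i$ to $\cI(\Gamma)$.

(b) Apply to $(\rc^1,\dots,\rc^k)$ an orthogonal $k\times k$ matrix with first row $(\sqrt{g_1},\dots,\sqrt{g_k})$. The first output is $\bar\rc$. The other $k-1$ outputs are $\mathcal N(0,I+LL^\T)$ and are independent of each other and of $(\rx,\ry,\bar\rc)$.

(c) Let $U$ be the lower triangular Cholesky factor of $I-\Gamma\Gamma^\T$, and put $L=U^{-1}\Gamma$. Then $U\bar\rc=\Gamma\rs+(\Gamma\bar\rn+U\rh)$, and the noise in parentheses is standard. Also $I+L^\T L=I+\Gamma^\T(I-\Gamma\Gamma^\T)^{-1}\Gamma=(I-\Gamma^\T\Gamma)^{-1}$. The sum in \eqref{eq:b} equals $\cI(\Gamma)-\log\det U$, which gives the rate.
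\end{proof}

\section{Sufficient Linear Policy}

In this section, we compare linear policies with all codes.

\begin{thm}[Identical Sensors]\label{thm:main}
If the sensors are identical, then
\[
\sR_T(d)=\sR^{\rm fb}_T(d)=\min\{\cR(L):L\text{ causal},\ J(L)\le d\},
\]
with $\cR(L)$ as in \eqref{eq:b}. The minimum is attained by a filter with $n$ rows per time step. It is approached by deterministic fixed-length codes without feedback in which every encoder uses rate $\sR_T(d)/k$.
\end{thm}
\begin{proof}
See Section \ref{proof:main}.
\end{proof}

\begin{remark}
The sum in \eqref{eq:b} is the directed information of one encoder that sees the fused measurement. Minimizing it alone gives the lower bound of \cite{LK}. The second term is the exact price of separate encoding: the decoder also receives $k-1$ filtered copies of pure sensor noise.
\end{remark}

The converse holds for every block length. With feedback, it is nearly tight already for one plant.

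\begin{corollary}\label{cor:single}
For identical sensors, every code with $m=1$ and $J\le d$ has $\sR\ge\sR_T(d)$. Some feedback code with $m=1$ and $J\le d$ has $\sR\le\sR_T(d)+k\left(\frac n2\log\frac{2\pi e}{12}+\log2\right)$.
\end{corollary}
\begin{proof}
See Section \ref{proof:main}.
\end{proof}

For general $g_i$, let $\sR^{\rm lin}_T(d)$ be the infimum of $\cR$ over all linear policies with cost at most $d$.

\begin{thm}[Unequal Sensors]\label{thm:gap}
We have $\sR^{\rm lin}_T(d)-\delta\le\sR^{\rm fb}_T(d)\le\sR_T(d)\le\sR^{\rm lin}_T(d)$, where
\[
\delta=\min\Big\{\frac{l_1}2\sum_i\log\frac1{kg_i},\ \ \frac{kl_1}2\log2+\frac{l_1+l_2}2\log k\Big\}.
\]
\end{thm}
\begin{proof}
See Section \ref{proof:gap}.
\end{proof}

The first bound on the gap is of second order in the deviations $kg_i-1$. The second holds for all noise levels. Neither depends on the dynamics, the horizon or $d$.

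\section{Convex Formulation and Explicit Solution}

In this section, the sensors are identical and we evaluate the minimum in Theorem \ref{thm:main}.

\subsection{Time-Varying System}

We need two regressions, both given by the Kalman filter for $(\bar\rz,\ry)$. In the regression of $\rx_t$ on $(\bar\rz_{[t]},\ry_{[t]})$, let $L^*_t$ be the coefficient of $\bar\rz_{[t]}$ and $\bar W_t$ the residual covariance. In the regression of $(\bar\rz_{[t]},\ry_t)$ on $(\bar\rz_{[t-1]},\ry_{[t-1]})$, let $\bar A_t$ be the coefficient of $\bar\rz_{[t-1]}$ and $\Omega_t$ the residual covariance. Let $\Sigma=\Cov(\bar\rz|\ry)$.

For symmetric matrices $\Pi_t$ of size $tl_1$, put $M_1=\Omega_1$ and $M_t=\bar A_t\Pi_{t-1}\bar A_t^\T+\Omega_t$. Let $Y_t$ be the lower right $l_2\times l_2$ block of $M_t$.

\begin{thm}[Convex-TV]\label{thm:convex}
The number $2T\sR_T(d)$ is the value of the convex program
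\begin{align*}
\min_{\Pi_1,\dots,\Pi_T\succ0}\quad&\log\det\Cov(\bar\rz,\ry)-\log\det\Pi_T-\sum_t\log\det Y_t+(k-1)\log\det\big(I-\Sigma^{-1}+\Pi_T^{-1}\big)\\
\text{s.t.}\quad&M_t\succeq\begin{bmatrix}\Pi_t&0\\0&0\end{bmatrix}\ \text{ for all }t,\qquad
\eta+\sum_t\Tr\big(\Theta_t(\bar W_t+L^*_t\Pi_tL_t^{*\T})\big)\le Td.
\end{align*}
\end{thm}
\begin{proof}
See Section \ref{proof:convex}.
\end{proof}

\subsection{Time-Invariant System}\label{sec:TI}

Now let the system be scalar and time-invariant, with $W>0$ and $A,B,C\ne0$. Let $S$ and $\Theta>0$ be the steady-state values of $S_t$ and $\Theta_t$. Put $G=C^2$ and $f=F^2/V$. Thus $G$ is the total precision of the $k$ sensors, and $f$ is the precision of the side information. Assume that $f>0$ or $|A|\ne1$.

Write $\avg\varphi=\frac1{2\pi}\int_{-\pi}^\pi\varphi(\omega)\,d\omega$, and define
\[
\Lambda(\omega)=\frac{1+A^2-2A\cos\omega}W+f,\qquad\sigma^2=\avg{1/\Lambda},\qquad\kappa=e^{\avg{\log\Lambda}}-\frac1W-f.
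\]
For $\theta>0$, let $q=q_\theta(\omega)$ be the unique root in $(0,\min\{G,\theta\})$ of
\begin{equation}\label{eq:q}
k\,q\,(\Lambda+q)=(G-q)(\theta-q).
\end{equation}
Finally, set
\begin{align*}
\rho^2&=\exp\Big(-\frac1{\sigma^2}\avg{\frac1\Lambda\log\Big(1+\frac\Lambda q\Big)}\Big),\qquad
\frac1{D_\theta}=\frac1{\sigma^2(1-\rho^2)}-\kappa,\\
\sR_\theta&=\frac12\avg{\log\frac{W(\Lambda+q)}{1+f(A^2D_\theta+W)}}+\frac k2\avg{\log\frac G{G-q}}.
\end{align*}

\begin{thm}[Explicit-TI]\label{thm:TI}
For every $\theta>0$,
\[
\lim_{T\to\infty}\sR_T(SW+\Theta D_\theta)=\sR_\theta.
\]
The limit is attained by the common time-invariant minimum-phase filter $\ell$ with $|\ell|^2=q/(G-q)$. As $\theta$ grows from $0$ to $\infty$, $D_\theta$ decreases continuously from $D_0\in(0,\infty]$ to $\bar W$. These are the steady-state errors given $\ry$ alone and given $(\rz,\ry)$, respectively.
\end{thm}
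\begin{proof}
See Section \ref{proof:TI}.
\end{proof}

For $k=1$, equation \eqref{eq:q} is linear in $q$ and gives $|\ell|^2=\theta/(G+\Lambda)$. This is the first-order Kalman encoder of \cite{LK}. For $k\ge2$ the equation is quadratic, and the structure changes.

\begin{corollary}\label{cor:order}
Let $k\ge2$.

(a) Consider a linear policy in which the encoders use stable, rational, time-invariant filters, possibly different and vector-valued. If its long-run cost is at most $SW+\Theta D_\theta$, then its long-run rate is strictly larger than $\sR_\theta$.

(b) As $\theta\to\infty$, we have $\sR_\theta=\frac k2\log\frac1{D_\theta-\bar W}+O(1)$. The ratio of $\sR_\theta$ to the single-encoder rate at the same $G$ and the same cost tends to $k$.
\end{corollary}
\begin{proof}
See Section \ref{proof:cors}.
\end{proof}

\section{Gaussian-Markov Process}

For the Gaussian-Markov source, \eqref{eq:cost} holds with $\eta=0$ and $\Theta_t=\Xi_t$, and the conditional mean decoder gives equality. With this substitution, all the results above hold with the same proofs. In Section \ref{sec:TI}, the cost $SW+\Theta D_\theta$ becomes $\Xi D_\theta$.

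We can now compare with \cite{KH21}. Take the scalar source with $\Xi=1$ and $f=0$, and let $\sR(D)=\lim_T\sR_T(D)$. The rates of a single encoder that sees $\rx$, and of one that sees all of $\rz$, are \cite{GP,KH19}
\[
\sR_{\rm dir}(D)=\frac12\log\frac{A^2D+W}D,\qquad\sR_{\rm rem}(D)=\frac12\log\frac{A^2D+W-\bar W}{D-\bar W}.
\]
In \cite{KH21}, the loss $\sR-\sR_{\rm rem}$ is bounded by $(k-1)(\sR_{\rm rem}-\sR_{\rm dir})$, and equality is asserted for identical sensors. Equality is the classical CEO result when $A=0$, but it fails for sources with memory.

\begin{corollary}\label{cor:KH}
For $k\ge2$ identical sensors, $|A|\notin\{0,1\}$ and $\bar W<D<D_0$,
\begin{equation}\label{eq:KH}
\sR(D)<k\,\sR_{\rm rem}(D)-(k-1)\,\sR_{\rm dir}(D).
\end{equation}
\end{corollary}
\begin{proof}
See Section \ref{proof:cors}.
\end{proof}

\section{Numerical Examples}

We give three examples with $W=1$. Rates are in nats. No proof depends on these values.

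For $k=1$, $A=2$ and $f=G=\theta=1$, Theorem \ref{thm:TI} gives $D_\theta\approx0.7005$ and $\sR_\theta\approx\frac12\log1.327$. This agrees with the formula of \cite{LK}.

For $k=2$, $A=1/2$, $f=0$ and $G=\theta=2$, the twelve-point trapezoidal rule gives $D_\theta\approx0.679$ and $\sR_\theta\approx0.624$. The directed information bound $\sR_{\rm rem}$ is $0.449$, and the right side of \eqref{eq:KH} is $0.626$.

The last example confirms, without our theorems, that \eqref{eq:KH} cannot be an equality. Take $k=10$, $A=0.9$, $f=0$, $G=1$ and $D=4$. Then $\bar W\approx0.597$, and the right side of \eqref{eq:KH} is $0.079$. If nine sensors are switched off, the remaining one has Kalman error $2.153$, and by the formula for $\sR_{\rm rem}$ it needs only rate $0.061$.

\section{Lemmas and Proofs}

\subsection{Lemmas}

For a variable $\rp$ with one component $\rp(j)$ per copy, let $\rp^*=\rp(\mathbf j)$, where $\mathbf j$ is uniform on $\{1,\dots,m\}$ and independent of everything else. Let $I_{\mathbb G}$ denote mutual information under the Gaussian law with the same covariance. The first lemma is standard.

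\begin{lemma}\label{lem:gauss}
Let $(\rp(j),\ro(j))$, $j\le m$, be i.i.d.\ Gaussian pairs independent of $\seed$. Let each $\rr(j)$ be a square-integrable function of $(\ra,\ro,\seed)$. Then $I(\rp;\ra|\ro,\seed)\ge m\,I_{\mathbb G}(\rp^*;\rr^*|\ro^*)$.
\end{lemma}
\begin{proof}
The chain rule, independence and data processing give
\[
I(\rp;\ra|\ro,\seed)\ge\sum_jI\big(\rp(j);\rr(j)|\ro(j)\big)=mI(\rp^*;\rr^*,\mathbf j|\ro^*)\ge mI(\rp^*;\rr^*|\ro^*).
\]
Write $\rp^*-\E[\rp^*|\ro^*]$ as an injective linear image of a standard vector $\rp'$. The last mutual information is $\hd(\rp')-\hd(\rp'|\rr^*,\ro^*)$, and the Gaussian law maximizes the conditional entropy.
\end{proof}

The next lemma is the converse. It says that every code obeys \eqref{eq:a} as a pair of inequalities.

\begin{lemma}\label{lem:converse}
For every feedback code with finite $\sR$ and $J$, there are a causal $\Gamma$ with at most $n$ rows per time step and matrices $0\prec\Delta_i\preceq I$ such that $\mathcal J(\Gamma)\le J$ and
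\begin{equation}\label{eq:conv}
\sum_ig_i\Delta_i\preceq I-\Gamma^\T\Gamma,\qquad T\sR\ge\cI(\Gamma)-\frac12\sum_i\log\det\Delta_i.
\end{equation}
\end{lemma}
\begin{proof}
For each copy, let $\hat\rx_t=\E[\rx_t|\ra_{[t]},\ry_{[t]},\seed]$ and $\hat\rn^i=\E[\rn^i|\ra,\rs,\ry,\seed]$, where we condition on the variables of all copies. In Steps 1--3, second moments refer to the random copy $\mathbf j$, and we omit the stars.

\emph{Step 1: The noise estimates are uncorrelated.} Given $(\rs,\ry,\seed)$, the noises $\rn^1,\dots,\rn^k$ are independent. A given transcript occurs exactly when each encoder, fed the earlier codewords of that transcript, produces its own codewords in it. This event is a product of $k$ events, one for each $\rn^i$. The noises thus remain independent given $(\ra,\rs,\ry,\seed)$. It follows that $\E[\hat\rn^i\hat\rn^{i'\T}]=\E[\rn^i\rn^{i'\T}]=0$ for $i\ne i'$.

Put $\Delta_i=g_i\Cov(\rn^i-\hat\rn^i)\preceq I$ and $\check\rn=\sum_ig_i\hat\rn^i$. Then $\check\rn$ is the conditional mean of $\bar\rn$, and
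\begin{equation}\label{eq:ncheck}
\Cov(\check\rn)=\sum_ig_i^2\Cov(\hat\rn^i)=I-\sum_ig_i\Delta_i.
\end{equation}

\emph{Step 2: A causal regression.} For each $t$, regress $\hat\rx_t$ linearly on the measurements $(\rz_{[t]},\ry_{[t]})$ of the same copy. This gives
\[
\hat\rx=\sum_iX^i\rz^i+X^0\ry+\re'
\]
with causal $X^0,\dots,X^k$. The residual $\re'_t$ is a function of $\mathbf j$, $\seed$ and the measurements of all copies up to time $t$. Given these, the conditional mean of the whole trajectory $(\rx,\rz,\ry)$ of copy $\mathbf j$ is a fixed linear function of its own $(\rz_{[t]},\ry_{[t]})$. Hence $\re'$ is uncorrelated with all of $(\rx,\rz,\ry)$.

Let $X=\sum_{i\ge1}X^i$ and
\[
\re''=\hat\rx-X^0\ry-X\rs=\sum_iX^i\rn^i+\re'.
\]
By the second expression, $\re''$ is uncorrelated with $(\rx,\ry)$ and $\E[\re''\bar\rn^\T]=X$. By the first, $\re''$ is a function of $(\ra,\rs,\ry,\seed,\mathbf j)$. Therefore
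\begin{equation}\label{eq:cross}
\E[\re''\check\rn^\T]=X.
\end{equation}

\emph{Step 3: The virtual sensor.} Apply the Gram--Schmidt procedure to the coordinates of $\re''$ in time order, and discard those with zero residual. This yields a causal matrix $O$, with at most $n$ rows per step, such that $\re=O\re''$ has covariance $I$. Define
\[
\Gamma=OX,\qquad\rr=O(\hat\rx-X^0\ry)=\Gamma\rs+\re.
\]
Then $(\rx,\ry,\rr)$ has the same covariance as for the virtual sensor of $\Gamma$. In each copy, $\rr_{[t]}$ is a function of $(\ra_{[t]},\ry_{[t]},\seed)$.

If $\alpha^\T\re''=0$ almost surely, then $\alpha^\T X=0$ by \eqref{eq:cross}, and so $\alpha^\T(\hat\rx-X^0\ry)=0$. Each discarded coordinate of $\hat\rx-X^0\ry$ is thus a linear combination of earlier ones. Consequently $\hat\rx_t$ is a linear function of $(\rr_{[t]},\ry_{[t]})$. The best linear estimate from these variables is at least as good as $\hat\rx_t$, so \eqref{eq:cost} gives $\mathcal J(\Gamma)\le J$.

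By \eqref{eq:cross}, $\E[\re\check\rn^\T]=\Gamma$. Hence $0\preceq\Cov(\check\rn-\Gamma^\T\re)=\Cov(\check\rn)-\Gamma^\T\Gamma$. With \eqref{eq:ncheck}, this is the first inequality in \eqref{eq:conv}.

\emph{Step 4: The rate.} Here the variables include all copies. The prefix condition and \eqref{eq:chain} give
\[
mT\sR\ge\sum_tH(\ra_t|\ra_{[t-1]},\ry_{[t]},\seed)=H(\ra|\ry,\seed)+\sum_tI(\ry_t;\ra_{[t-1]}|\ry_{[t-1]},\seed).
\]
Since the $\rn^i$ are independent given $(\rs,\ry,\seed)$,
\[
H(\ra|\ry,\seed)\ge I(\rs;\ra|\ry,\seed)+\sum_iI(\rn^i;\ra|\rs,\ry,\seed).
\]
Apply Lemma \ref{lem:gauss} to each mutual information. Use the function $\rr$ for the term with $\rs$, and $\rr_{[t-1]}$ for the term with $\ry_t$. By \eqref{eq:I}, these terms sum to at least $m\cI(\Gamma)$. With the function $\hat\rn^i$, the term with $\rn^i$ is at least $-\frac m2\log\det\Delta_i$. This proves the second inequality, and finiteness of $\sR$ forces $\Delta_i\succ0$.
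\end{proof}

For estimation without side information, the next lemma follows from the inner bound of \cite{KH21}. We give a proof that also covers the closed loop.

\begin{lemma}\label{lem:achieve}
Let a linear policy have rate $\cR$ and cost $J_0$. For every $\epsilon>0$ and all large $m$, there is a deterministic fixed-length code without feedback with $\sR\le\cR+\epsilon$ and $J\le J_0+\epsilon$.
\end{lemma}
\begin{proof}
We use the Poisson matching lemma and the Wyner--Ziv construction of Li and Anantharam \cite[Lemmas 1 and 2]{LA}. For a $\sigma$-finite measure $\mu$, one Poisson process provides a sample $\tilde U_P\sim P$ for every law $P\ll\mu$, and
\[
\Pr(\tilde U_{P'}\ne\tilde U_P\,|\,\tilde U_P)\le1-\Big(1+\frac{dP}{dP'}(\tilde U_P)\Big)^{-1}.
\]
The bound also holds conditionally when $P$ depends on data independent of the process, and $P'$ depends on those data and on $\tilde U_P$.

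The \emph{ideal system} consists of $m$ independent closed-loop copies of the linear policy. For each $(t,i)$, let $p$ be the density of the block $\rc^i_t$ given $\rz^i_{[t]}$. Let $p'$ be its density given $\ry_{[t]}$ and the earlier test channel outputs. Then $\log(p/p')(\rc^i_t)$ is a sum of $m$ i.i.d.\ terms. Their means $I^i_t$ satisfy $\sum_{t,i}I^i_t=T\cR$.

Let $M=\lceil\exp(m(I^i_t+\epsilon/2k))\rceil$. Take a fresh Poisson process for $\mu$ equal to Lebesgue measure times counting measure on $\{1,\dots,M\}$. The encoder computes $(\rc^i_t,\ra^i_t)=\tilde U_P$ for $P=p\times\mathrm{Uniform}$ and sends $\ra^i_t$. The decoder computes $\tilde U_{P'}$ for $P'=p'\times\delta_{\ra^i_t}$, using its earlier decisions in $p'$. The controller applies the linear law to the decoded values. It outputs zero instead whenever the block of inputs would have squared norm above $m\beta$, where $\beta$ exceeds every $\E\|\ru_t\|^2$ of one ideal copy.

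Run the ideal system with the same noises and Poisson processes, by handing its decoder the true $\rc^i_t$. The two systems agree until the first decoding error or suppressed input. In the ideal system, each decoding error has probability at most $\E\min\{1,p/(Mp')\}$. By the law of large numbers, the probability of any error or suppressed input tends to zero.

The actual inputs are bounded, so the cost per copy is at most a constant times $1+\frac1m\sum_{t\le T+1}\|\rx_t\|^2$, where $\rx_t$ is the block of uncontrolled states. This has a second moment bounded in $m$. By the Cauchy--Schwarz inequality, $J\le J_0+o(1)$. Finally, fix a realization of the Poisson processes whose cost is at most the average.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:single}}\label{proof:main}

Lemma \ref{lem:achieve} gives $\sR_T(d)\le\cR(L)$ whenever $J(L)\le d$. To equalize the individual rates, split the copies into $k$ equal groups and use the $k$ cyclic orders of the sensors.

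Conversely, take a feedback code with $\sR\le r+\epsilon$ and $J\le d+\epsilon$, and apply Lemma \ref{lem:converse}. Then $\Gamma^\T\Gamma\prec I$. Since $g_i=1/k$, concavity and monotonicity of $\log\det$ give
\[
\sum_i\log\det\Delta_i\le k\log\det(I-\Gamma^\T\Gamma).
\]
Thus $T\sR\ge\cF(\Gamma)$. Proposition \ref{prop:virtual}(c) now gives $L_\epsilon$ with $\cR(L_\epsilon)\le r+\epsilon$ and $J(L_\epsilon)\le d+\epsilon$. Pad it with zero rows to $n$ rows per step. The matrices $L_\epsilon$ are bounded because $T\cR(L)\ge\frac k2\log\det(I+L^\T L)$. Any limit point $L$ as $\epsilon\to0$ has $\cR(L)\le r$ and $J(L)\le d$. Taking $r=\sR^{\rm fb}_T(d)$ proves the theorem.

The lower bound in Corollary \ref{cor:single} follows. For the upper bound we use entropy-coded dithered quantization \cite{ZF,TJOSS}. Quantize each of the $n$ outputs per step of the optimal $L^i$ with step size $\sqrt{12}$ and subtractive dither. This replaces $\rh^i$ by independent uniform noise of the same covariance. With the same linear controller, all second moments and the cost are unchanged. Given the dither and the decoder's data, the entropy of the indices is the conditional differential entropy of $\rc^i_t$ given those data, minus $\frac n2\log12$. By the Gaussian entropy bound, this is at most $I^i_t+\frac n2\log\frac{2\pi e}{12}$. With feedback, the encoder can use a conditional prefix code, which adds at most $\log2$. \qed

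\subsection{Proof of Theorem \ref{thm:gap}}\label{proof:gap}

The upper bound is Lemma \ref{lem:achieve}. Given a feedback code, take $\Gamma$ and $\Delta_i$ from Lemma \ref{lem:converse}, and $L$ from Proposition \ref{prop:virtual}(c). Put $Z=I-\Gamma^\T\Gamma$ and $N=Tl_1$. For each expression in $\delta$, we find a linear policy with cost at most $J$ whose rate exceeds $\sR$ by at most that expression. The compactness argument of Section \ref{proof:main} then completes the proof.

The first policy is the common filter $L$. Concavity applied to the matrices $g_i\Delta_i$ gives
\[
\sum_i\log\det\Delta_i\le k\log\det Z-N\sum_i\log(kg_i).
\]
By \eqref{eq:conv}, $\cF(\Gamma)\le T\sR+\frac N2\sum_i\log\frac1{kg_i}$.

The second policy has $L^i=\sqrt k\,g_iL$. Its decoder can form $k^{-1/2}\sum_i\rc^i=L\bar\rz+\rh$, so its cost is at most $\mathcal J(\Gamma)$. Let $\tilde\Gamma$ be its virtual sensor. By \eqref{eq:a}, \eqref{eq:conv} and $L^\T L\preceq Z^{-1}$,
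\[
T\cR-T\sR\le\cI(\tilde\Gamma)-\cI(\Gamma)+\frac12\sum_i\log\det\big(\Delta_i^{1/2}(I+kg_iZ^{-1})\Delta_i^{1/2}\big).
\]
The $k$ matrices in the last sum have total trace at most $2kN$, since $\Delta_i\preceq I$ and $\sum_ig_i\Delta_i\preceq Z$. By the arithmetic-geometric mean inequality, the last term is at most $\frac{kN}2\log2$.

Let $\phi(x)=x/(1+x)$. Since $\sum_ig_i\phi(kg_ix)\le k\phi(x)$ for $x\ge0$,
\[
\tilde\Gamma^\T\tilde\Gamma=\sum_ig_i\phi(kg_iL^\T L)\preceq k\phi(L^\T L)=k\Gamma^\T\Gamma.
\]
The same holds for the truncations to each time $t$. A Gaussian observation with precision matrix $E$ changes a covariance $\Sigma_0$ to $\Sigma_0^{1/2}(I+\Sigma_0^{1/2}E\Sigma_0^{1/2})^{-1}\Sigma_0^{1/2}$. Hence each conditional covariance in \eqref{eq:I} under $\tilde\Gamma$ is at least $1/k$ times its value under $\Gamma$. This gives $\cI(\tilde\Gamma)-\cI(\Gamma)\le\frac T2(l_1+l_2)\log k$. \qed

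\subsection{Proof of Theorem \ref{thm:convex}}\label{proof:convex}

Given $L$, let $L_t$ be its row group at time $t$, and put $\Pi_t=\Cov(\bar\rz_{[t]}|\bar\rc_{[t]},\ry_{[t]})$. The regression residuals are independent of the regressors and of $\rh$. Therefore
\[
M_t=\Cov(\bar\rz_{[t]},\ry_t|\bar\rc_{[t-1]},\ry_{[t-1]}),\qquad\Cov(\rx_t|\bar\rc_{[t]},\ry_{[t]})=\bar W_t+L_t^*\Pi_tL_t^{*\T}.
\]
Let $\Pi^{\rm SI}_t$ be the Schur complement of $Y_t\succ0$ in $M_t$. Then
\begin{equation}\label{eq:update}
\Pi_t^{-1}=(\Pi^{\rm SI}_t)^{-1}+L_t^\T L_t.
\end{equation}
The matrix inequality in the program is equivalent to $\Pi_t\preceq\Pi_t^{\rm SI}$, so it holds. Conversely, for feasible $\Pi_t$ we can solve \eqref{eq:update} for $L_t$, and by induction this filter has the prescribed covariances. The cost constraint is $J(L)\le d$.

By \eqref{eq:chain}, twice the sum in \eqref{eq:b} equals
\[
\log\det\Sigma-\log\det\Pi_T+\log\det\Cov(\ry)-\sum_t\log\det Y_t.
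\]
Also $\Pi_T^{-1}=\Sigma^{-1}+L^\T L$. The objective is thus $2T\cR(L)$.

Each $Y_t$ is affine in the variables, so only the last term needs a convexity check. Since $\Sigma\succeq I$, we can write $I-\Sigma^{-1}=U^2$ with $U\succeq0$. The matrix
\[
(U^2+\Pi^{-1})^{-1}=\Pi-\Pi U(I+U\Pi U)^{-1}U\Pi
\]
is a Schur complement of an affine function of $\Pi$, so it is matrix concave. Its negative log determinant is therefore convex. \qed

\subsection{Proof of Theorem \ref{thm:TI}}\label{proof:TI}

The idea is to bound the causal error by the noncausal error for a different target, chosen so that the bound is tight at the optimum. The noncausal problem then separates over frequencies. Logarithmic integral formulas for causal errors, like the one for $\rho$, are classical \cite{Snyders}.

Fix $\theta$. For a causal $\Gamma$ with $\Gamma^\T\Gamma\prec I$, write $E=G\Gamma^\T\Gamma$ and $P_t=\Var(\rx_t|\rr_{[t]},\ry_{[t]})$. For an even function $\varphi$, let $\varphi^\circ$ be the symmetric $T\times T$ circulant with eigenvalues $\varphi(2\pi j/T)$. If $\varphi$ is smooth, then $\Tr\varphi^\circ=T\avg\varphi+O(1)$. In Steps 1--3, the $O(1)$ terms are uniform in $T$ and $\Gamma$.

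\emph{Step 1: Reduction to a stable source.} Factor $\Lambda=(1+b^2-2b\cos\omega)/W_0$ with $|b|<1$. Then $b/W_0=A/W$ and $1/W_0=e^{\avg{\log\Lambda}}\ge\max\{1,A^2\}/W$. Comparing constant terms gives
\[
\kappa=\frac{A^2}W-\frac{b^2}{W_0}=\frac{A^2}W\Big(1-\frac{W_0}W\Big)\ge0,\qquad\frac1{\sigma^2}-\kappa=\frac1{W_0}-\frac{A^2}W\ge0,
\]
where we used $\sigma^2=W_0/(1-b^2)$. It also gives the identity
\[
\frac{(x'-bx)^2}{W_0}=\frac{(x'-Ax)^2}W+fx'^2+\kappa(x'^2-x^2).
\]
Let $(\rxi_t)_{t\ge1}$ be the Gaussian autoregression with coefficient $b$, innovation variance $W_0$ and initial precision $P_{1|0}^{-1}+f+\kappa$. Summing the identity over time shows that the precision matrix of $\rxi_{[t]}$ equals that of $\rx_{[t]}$ given $\ry_{[t]}$, with $\kappa$ added to the last diagonal entry.

Let $\rr'=C\Gamma\rxi+\re$. Observing $\rr'_{[t]}$ or $\rr_{[t]}$ adds the same matrix to the respective precision matrix. By the Sherman--Morrison formula,
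\[
P'_t:=\Var(\rxi_t|\rr'_{[t]})=\frac{P_t}{1+\kappa P_t}.
\]
The same map sends $D_\theta$ to $D'=\sigma^2(1-\rho^2)$.

Let $\Lambda_T$ be the precision matrix of $\rxi_{[T]}$. It differs from $\Lambda^\circ$ only in the four corner entries, by fixed amounts. Both matrices are bounded below by a positive multiple of $I$, uniformly in $T$. Replacing $\Lambda_T$ by $\Lambda^\circ$ therefore changes $\log\det(\Lambda_T+E)$ by $O(1)$, and changes $(\Lambda_T+E)^{-1}$ by $O(1)$ in trace norm.

By \eqref{eq:chain} and the chain rule for $\hd(\rr,\ry)$,
\[
\cI(\Gamma)=I(\rx;\rr,\ry)-\sum_tI(\rx_t;\ry_t|\rr_{[t-1]},\ry_{[t-1]}).
\]
We have $\det\Cov(\rx_{[T]})=P_{1|0}W^{T-1}$. The precision matrix of $\rx_{[T]}$ given $(\rr,\ry)$ has determinant $\det(\Lambda_T+E)/(1+\kappa P_T)$. Hence
\begin{equation}\label{eq:F}
2\cF(\Gamma)=\Psi(E)+T\log W-\sum_{t<T}\log\big(1+f(A^2P_t+W)\big)-\log(1+\kappa P_T)+O(1),
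\end{equation}
where $\Psi(E)=\log\det(\Lambda^\circ+E)-k\log\det(I-E/G)$.

\emph{Step 2: The noncausal target.} The function $w=1+\Lambda/q$ is positive, even and real analytic. Let $\chi(\lambda)=\sum_{j\ge0}\chi_j\lambda^j$ be its minimum-phase factor with $\chi_0>0$. Thus $|\chi|^2=w$ on the unit circle, $\chi$ has no zero in the closed unit disc, and the $\chi_j$ are real and decay exponentially. The Poisson kernel at $b$ is $1/(\sigma^2\Lambda)$. Poisson's formula for $\log|\chi|^2$ therefore gives $\chi(b)=1/\rho$. Define
\[
\rtau_t=\rho\sum_{j\ge0}\chi_j\rxi_{t+j}.
\]
Because $\rho\chi(b)=1$, the difference $\rtau_t-\rxi_t$ is a fixed linear combination of the innovations after time $t$. It is independent of $(\rxi_t,\rr'_{[t]})$. Its variance $\nu$ can be computed in steady state:
\[
\nu=\rho^2\avg{w/\Lambda}-\sigma^2=\rho^2\avg{1/q}-D'.
\]
Consequently, $\Var(\rtau_t|\rr')\le\Var(\rtau_t|\rr'_{[t]})=P'_t+\nu$.

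Reducing the indices $t+j$ modulo $T$ changes $\rtau_t$ by $O(\sum_{j>T-t}|\chi_j|)$ in $L^2$. It thus changes $\sum_{t\le T}\Var(\rtau_t|\rr')$ by $O(1)$. After this reduction, the sum equals $\rho^2\Tr(w^\circ(\Lambda_T+E)^{-1})$. We conclude that
\begin{equation}\label{eq:target}
\Tr\big(w^\circ(\Lambda^\circ+E)^{-1}\big)\le T\avg{1/q}+\rho^{-2}\sum_t(P'_t-D')+O(1).
\end{equation}

\emph{Step 3: The noncausal problem.} On the set $-\Lambda^\circ\prec E\prec GI$, let
\[
\cL(E)=\Psi(E)+\theta\Tr\big(w^\circ(\Lambda^\circ+E)^{-1}\big).
\]
In the variable $X=(\Lambda^\circ+E)^{-1}$, the domain is the convex set $X\succ(\Lambda^\circ+GI)^{-1}$. Up to a constant,
\[
\cL=-\log\det X-k\log\det(GI+\Lambda^\circ-X^{-1})+\theta\Tr(w^\circ X),
\]
which is strictly convex. At $E=q^\circ$, the gradient in $E$ is the circulant with symbol
\[
\frac1{\Lambda+q}+\frac k{G-q}-\frac\theta{q(\Lambda+q)}.
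\]
This vanishes by \eqref{eq:q}, so $q^\circ$ is the global minimizer. Since $\cL(q^\circ)=\Psi(q^\circ)+\theta T\avg{1/q}+O(1)$, inequality \eqref{eq:target} gives
\begin{equation}\label{eq:key}
\Psi(E)-\Psi(q^\circ)+\frac\theta{\rho^2}\sum_t(P'_t-D')\ge\cL(E)-\cL(q^\circ)-O(1)\ge-O(1).
\end{equation}

\emph{Step 4: Converse.} Suppose that $\sum_tP_t\le TD_\theta+o(T)$. The functions $P/(1+\kappa P)$ and $\log(1+f(A^2P+W))$ are concave and nondecreasing in $P$. Jensen's inequality gives $\sum_t(P'_t-D')\le o(T)$, and it bounds the sum in \eqref{eq:F} by $T\log(1+f(A^2D_\theta+W))+o(T)$. Also $\log(1+\kappa P_T)=O(\log T)$. From \eqref{eq:F} and \eqref{eq:key},
\begin{equation}\label{eq:lower}
2\cF(\Gamma)\ge2T\sR_\theta+\cL(E)-\cL(q^\circ)-o(T)\ge2T\sR_\theta-o(T).
\end{equation}

The Riccati coefficients $S_t,\Theta_t$ are bounded and tend to $S,\Theta$ as $T-t\to\infty$. Take the optimal filter of Theorem \ref{thm:main} for $d=SW+\Theta D_\theta$, and keep only its first $T-\lceil\sqrt T\rceil$ steps. This does not increase the total rate, and the truncated filter satisfies the assumption on $\sum_tP_t$. Hence $\liminf_T\sR_T(d)\ge\sR_\theta$.

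\emph{Step 5: Achievability.} Let $L$ be the $T\times T$ lower triangular Toeplitz matrix of $\ell$. Like $\chi$, the filter $\ell$ has exponentially decaying coefficients and no zero in the closed disc. So $L^\T L$ is bounded and differs from $(|\ell|^2)^\circ$ by $O(1)$ in trace norm. Then $E=G(I-(I+L^\T L)^{-1})$ stays uniformly below $GI$ and differs from $q^\circ$ by $O(1)$ in trace norm. Thus $\Psi(E)=\Psi(q^\circ)+O(1)$.

The error $P'_t$ is that of estimating $\rxi_t$ causally from $L(C\rxi+\bar\rn)+\rh$. Apply the stable causal filter $\rho/(C\ell\chi)$ to this observation. In steady state, the output is $(\rho/\chi)\rxi$ plus independent noise with spectrum $\rho^2/(qw)$. Its variance is
\[
\rho^2\avg{\frac1w\Big(\frac1\Lambda+\frac1q\Big)}=\rho^2\sigma^2.
\]
Its covariance with $\rxi_t$ is $\sigma^2\rho/\chi(b)=\rho^2\sigma^2$. Its error is therefore $D'$, and $\limsup_tP'_t\le D'$.

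On the other hand, \eqref{eq:key} gives $\sum_t(P'_t-D')\ge-O(1)$. Together, these show that $\frac1T\sum_t|P'_t-D'|\to0$. Since $\kappa D'<1$, the $P_t$ are bounded and $\frac1T\sum_t|P_t-D_\theta|\to0$. The cost tends to $SW+\Theta D_\theta$, and by \eqref{eq:F} the rate tends to $\sR_\theta$.

By \eqref{eq:q}, $q_\theta$ is continuous and strictly increasing in $\theta$. So $D_\theta$ is continuous and strictly decreasing. The filter for any $\theta'>\theta$ thus meets the cost constraint for large $T$. Letting $\theta'\downarrow\theta$ gives $\limsup_T\sR_T(d)\le\sR_\theta$.

\emph{Step 6: The range.} As $\theta\to0$, we have $q\to0$ uniformly and $D'\to\sigma^2$. This is the limit of $P'_t$ for $\Gamma=0$, so $D_\theta\to D_0$. As $\theta\to\infty$, we have $q\to G$ uniformly and $\sR_\theta\to\infty$. Step 5 shows that $D_\theta\ge\bar W$. A filter $L=cI$ with large $c$ has a finite long-run rate and an error arbitrarily close to $\bar W$. By Step 4, this is possible only if $D_\theta\to\bar W$. \qed

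\subsection{Proofs of Corollaries \ref{cor:order} and \ref{cor:KH}}\label{proof:cors}

\emph{Corollary \ref{cor:order}(a).} With $p=G+\theta+k\Lambda$, equation \eqref{eq:q} reads
\[
\big(2(k-1)q+p\big)^2=p^2+4(k-1)\theta G.
\]
On the unit circle, $2\cos\omega=\lambda+1/\lambda$, so the right side is a rational function of $\lambda$. Since $A\ne0$, it has zeros, and they solve $\lambda+1/\lambda=c$ for one of two distinct nonreal numbers $c$. These zeros are simple. The right side is thus not the square of a rational function, and $q$ is not rational.

Let the policy have filters $\ell^i$ and virtual sensor $\Gamma$. By \eqref{eq:a} and concavity, $T\cR\ge\cF(\Gamma)$. As in Step 5, its matrix $E$ stays uniformly below $GI$ and differs by $O(1)$ in trace norm from $\tilde q^\circ$, where
\[
\tilde q=G\sum_i\frac{\|\ell^i\|^2}{1+k\|\ell^i\|^2}.
\]
This function is rational, so it differs from $q$ on an interval. On circulants, $\cL$ is a sum over frequencies, and each summand has the unique minimizer $q(\omega)$. Hence $\cL(E)-\cL(q^\circ)\ge c'T-O(1)$ for some $c'>0$. The cost assumption gives $\sum_tP_t\le TD_\theta+o(T)$, and \eqref{eq:lower} gives $\liminf_T\cR\ge\sR_\theta+c'/2$.

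\emph{Corollary \ref{cor:order}(b).} For any $k\ge1$, equation \eqref{eq:q} gives $\theta(G-q)\to kG(\Lambda+G)$ uniformly in $\omega$. It follows that $\sR_\theta=\frac k2\log\theta+O(1)$. Expanding the formula for $D_\theta$ at $q=G$ shows that $\theta(D_\theta-\bar W)$ has a finite positive limit. Both claims follow.

\emph{Corollary \ref{cor:KH}.} Take the first-order filter that Theorem \ref{thm:TI} gives for one sensor of precision $G$ at distortion $D$. Use it as the common filter of the $k$ sensors. By Proposition \ref{prop:virtual}(b), the distortion is still $D$. Since
\[
\tfrac12\log\det(I+L^\T L)=I(\bar\rz;\bar\rc|\rx)=I(\bar\rz;\bar\rc)-I(\rx;\bar\rc),
\]
equation \eqref{eq:b} becomes $T\cR(L)=kI(\bar\rz;\bar\rc)-(k-1)I(\rx;\bar\rc)$. Here $I(\bar\rz;\bar\rc)/T\to\sR_{\rm rem}(D)$. Also $\liminf_TI(\rx;\bar\rc)/T\ge\sR_{\rm dir}(D)$, because $\bar\rc$ is a causal description of $\rx$ with distortion $D$. The long-run rate is thus at most the right side of \eqref{eq:KH}. By Corollary \ref{cor:order}(a), it is strictly larger than $\sR(D)$. \qed

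\section{Conclusion}

We have found the minimum sum rate for controlling or tracking a linear Gaussian system with identical sensors and decoder side information. It is attained by a common linear filter, and it equals the minimum of a single-encoder directed information plus one log-determinant term. For scalar time-invariant systems, the filter is given by a quadratic equation at each frequency, and it has infinite order as soon as there are two sensors.

Several questions remain open. For unequal sensors, we determine the sum rate only to within the gap of Theorem \ref{thm:gap}. We do not treat different observation matrices or weighted sums of the rates. For a single plant without feedback, our converse applies, but our matching codes need a large block length.

\begin{thebibliography}{99}
\bibitem{GP} A. K. Gorbunov and M. S. Pinsker, ``Prognostic epsilon entropy of a Gaussian message and a Gaussian source,'' \emph{Probl. Inf. Transm.}, vol. 10, no. 2, 1974.
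\bibitem{TSM} S. Tatikonda, A. Sahai, and S. Mitter, ``Stochastic linear control over a communication channel,'' \emph{IEEE Trans. Autom. Control}, vol. 49, no. 9, 2004.
\bibitem{TEM} T. Tanaka, P. Mohajerin Esfahani, and S. K. Mitter, ``LQG control with minimum directed information: Semidefinite programming approach,'' \emph{IEEE Trans. Autom. Control}, vol. 63, no. 1, 2018.
\bibitem{KH19} V. Kostina and B. Hassibi, ``Rate-cost tradeoffs in control,'' \emph{IEEE Trans. Autom. Control}, vol. 64, no. 11, 2019.
\bibitem{TJOSS} T. Tanaka, K. H. Johansson, T. Oechtering, H. Sandberg, and M. Skoglund, ``Rate of prefix-free codes in LQG control systems,'' in \emph{Proc. IEEE ISIT}, 2016.
\bibitem{STKH} O. Sabag, P. Tian, V. Kostina, and B. Hassibi, ``Reducing the LQG cost with minimal communication,'' \emph{IEEE Trans. Autom. Control}, vol. 68, no. 9, 2023.
\bibitem{LK} S. Li and H. Kim, ``Minimum rate for partially observable linear systems with side information: LQG plants and Gaussian-Markov sources,'' arXiv:2608.26917, 2026.
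\bibitem{JPCT} H. Jung, A. R. Pedram, T. C. Cuvelier, and T. Tanaka, ``Optimized data rate allocation for dynamic sensor fusion over resource constrained communication networks,'' \emph{Int. J. Robust Nonlinear Control}, vol. 33, no. 1, 2023.
\bibitem{LTK} S. Li, T. Tanaka, and H. Kim, ``Rate lower bounds for multi-sensor networked control and their application to decoder side information,'' arXiv:2607.04172, 2026.
\bibitem{Oohama} Y. Oohama, ``Rate-distortion theory for Gaussian multiterminal source coding systems with several side informations at the decoder,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, no. 7, 2005.
\bibitem{PTR} V. Prabhakaran, D. Tse, and K. Ramchandran, ``Rate region of the quadratic Gaussian CEO problem,'' in \emph{Proc. IEEE ISIT}, 2004.
\bibitem{PRT} V. Prabhakaran, K. Ramchandran, and D. Tse, ``On the role of interaction between sensors in the CEO problem,'' in \emph{Proc. Allerton Conf.}, 2004.
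\bibitem{EU} E. Ekrem and S. Ulukus, ``An outer bound for the vector Gaussian CEO problem,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, no. 11, 2014.
\bibitem{WC} J. Wang and J. Chen, ``Vector Gaussian multiterminal source coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, no. 9, 2014.
\bibitem{KP} D. Krithivasan and S. S. Pradhan, ``Lattices for distributed source coding: Jointly Gaussian sources and reconstruction of a linear function,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, no. 12, 2009.
\bibitem{KH21} V. Kostina and B. Hassibi, ``The CEO problem with inter-block memory,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, no. 12, 2021; arXiv:1910.02534.
\bibitem{WA} A. B. Wagner and V. Anantharam, ``An improved outer bound for multiterminal source coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, no. 5, 2008.
\bibitem{WCW} J. Wang, J. Chen, and X. Wu, ``On the sum rate of Gaussian multiterminal source coding: New proofs and results,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, no. 8, 2010.
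\bibitem{LA} C. T. Li and V. Anantharam, ``A unified framework for one-shot achievability via the Poisson matching lemma,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, no. 5, 2021; arXiv:1812.03616.
\bibitem{ZF} R. Zamir and M. Feder, ``On universal quantization by randomized uniform/lattice quantizers,'' \emph{IEEE Trans. Inf. Theory}, vol. 38, no. 2, 1992.
\bibitem{Snyders} J. Snyders, ``Error formulae for optimal linear filtering, prediction and interpolation of stationary time series,'' \emph{Ann. Math. Statist.}, vol. 43, no. 6, 1972.
\end{thebibliography}

\end{document}
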